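\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title[Stratification of three-dimensional real flows: a short proof]
{Stratification of three-dimensional real flows:\\ a short proof of the generalized\\ sectorial decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Gonz\'alez and Sanz S\'anchez extended Poincar\'e's sectorial decomposition to analytic vector fields in $\R^3$ with a hyperbolic, non-degenerate reduction of singularities. Their proof rests on a long construction of special neighborhoods, the fitting domains. We give a short proof that does not use them. Our neighborhoods are obtained by letting a small open set flow until it meets finitely many transversal discs. An example shows how the non-resonance hypothesis has to be read.
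\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a classical theorem of Poincar\'e \cite{Poi} and Bendixson \cite{Ben}, an isolated singular point of a planar analytic vector field is either of center-focus type or surrounded by finitely many invariant sectors. A sector is elliptic, parabolic or hyperbolic according to whether its trajectories tend to the point in two, one or none of the directions of time. Alonso-Gonz\'alez and Sanz S\'anchez \cite{AS1,AS2} found a three-dimensional counterpart, which can first be stated as follows.

\begin{theorem}[\cite{AS2}]\label{th:before}
Let $0\in\R^3$ be an isolated singular point of an analytic vector field having a reduction of singularities that satisfies the hypotheses of Theorem~\ref{th:main}. Then arbitrarily small open neighborhoods of $0$ admit a finite analytic stratification whose strata, apart from $\{0\}$, are invariant and elliptic, parabolic or hyperbolic.
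\end{theorem}

A reduction of singularities \cite{Pan} produces a \emph{foliated manifold} $(M,D,\LL)$. Here $M$ is a real analytic three-manifold with boundary and corners, the \emph{divisor} $D=\partial M$ is compact, and $\LL$ is an oriented analytic foliation by curves with $\Sing(\LL)\subset D$. The \emph{skeleton} is the set of points lying on at least two components of $D$. The foliated manifold is
\begin{itemize}
\item \emph{spherical} if $D$ is homeomorphic to $\mathbb S^2$;
\item \emph{non-dicritical} if $D$ is invariant;
\item \emph{hyperbolic} if all its singular points are hyperbolic;
\item \emph{acyclic} if $D$ contains no closed leaf and no polycycle;
\item \emph{of Morse-Smale type} if no leaf of $D$ off the skeleton joins two saddles of the restriction of $\LL$ to the component containing that leaf;
\item \emph{non s-resonant} if no chain of saddles along the skeleton satisfies the relation between eigenvalues recalled in Subsection~\ref{sec:weights}.
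\end{itemize}

For an open set $U\subset M$, a \emph{$U$-leaf} is a leaf of $\LL|_U$, and its limit sets are taken in $U$. An \emph{elementary dynamical piece} in $U$ is a connected union $A$ of $U$-leaves which all have the same limit sets $\alpha(A)$ and $\omega(A)$, each of them empty or a singular point. It is \emph{elliptic}, \emph{parabolic} or \emph{hyperbolic} when two, one or none of these sets are non-empty. An \emph{analytic stratification} of $U$ is a finite partition into connected analytic submanifolds such that the frontier $(\overline A\cap U)\setminus A$ of each stratum $A$ is a union of strata of smaller dimension.

\begin{theorem}[Main result, {\cite[Theorem 2]{AS2}}]\label{th:main}
Let $(M,D,\LL)$ be spherical, non-dicritical, hyperbolic, acyclic, of Morse-Smale type and non s-resonant. Then $D$ has a fundamental system of open neighborhoods $U_n$, with analytic stratifications $\SC_n=\{A_j^n\}_{j\in J_n}$ into elementary dynamical pieces in $U_n$, such that:
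\begin{enumerate}[(i)]
\item Each stratum is contained in $D$ or disjoint from $D$. Those contained in $D$ form an analytic stratification $\SC_D$ independent of $n$.
\item Each set $\overline{A_j^n}\cap D$ is a non-empty union of strata of $\SC_D$.
\item The hyperbolic and the elliptic strata can be indexed by sets $J^H$ and $J^E$ independent of $n$, in such a way that $\alpha(A^n_j)$, $\omega(A^n_j)$ and $\overline{A^n_j}\cap D$ are independent of $n$ for $j\in J^H\cup J^E$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:before} follows by blowing down the strata disjoint from $D$.

The only proof of Theorem~\ref{th:main} known to us is that of \cite{AS2}. It starts from the \emph{fitting domains}, whose construction is the subject of the 57-page article \cite{AS1}. These are neighborhoods of $D$ with frontier tangent to $\LL$ outside some discs. They are assembled from chimneys, tubes and flow boxes, which must be refined repeatedly until they match.

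The proof given here uses no result of \cite{AS1,AS2} and involves no matching. We place one transversal disc, a \emph{gate}, at each saddle having an invariant manifold not contained in $D$. We then saturate a small open set in the complement of the gates, and add a ball at each sink and source. The shape of the frontier is never studied. It matters only on the boundary of these balls, where it is subanalytic and gives rise only to parabolic strata. The number of the other strata is bounded independently of the neighborhood, so (iii) follows from the pigeonhole principle.

Several ideas are borrowed. Weights and their transitions are due to Alonso-Gonz\'alez, Camacho and Cano \cite{ACC1,ACC2}; see also \cite{ACR}. The graph $\Omega$ and the fixed and mobile separating surfaces come from \cite{AS1,AS2}. Proposition~\ref{pro:landing} is a weak version, for sequences, of \cite[Theorem 15]{AS1}. We prove it in logarithmic coordinates, a usual device for heteroclinic networks (see for instance \cite{ADP}). Saturating a small set between transversal sections is in the spirit of the isolating blocks of Conley and Easton \cite{CE}.

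Section~\ref{sec:background} describes the limits of leaves that approach $D$, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:example} is not needed for the proof. It concerns an ambiguity in the definition of s-resonance (Remark~\ref{rk:reading}) and shows that the theorem is false under the reading that we do not adopt.

\section{Background on spherical foliated manifolds}\label{sec:background}

From now on $(M,D,\LL)$ satisfies the hypotheses of Theorem~\ref{th:main}. These are preserved by reversing the orientation of $\LL$. So every definition and statement below has a time-reversed version, which we use freely.

\subsection{Elements of the foliated manifold}

Only the germ of $M$ along $D$ matters. Gluing slightly enlarged charts (cf.\ \cite{Eyn}), we regard $M$ as a closed semianalytic subset of an analytic three-manifold $\widetilde M$ without boundary, to which $\LL$ extends. By \cite{Gra,Car}, $\widetilde M$ is a closed analytic submanifold of some $\R^m$, and $H^1(\widetilde M,\mathcal O)=0$. Applied to the logarithms of the ratios of local generators, this vanishing gives a global analytic generator of $\LL$. Dividing it by one plus the square of its norm gives a complete generator $\xi$. We write $\phi_t$ for its flow and $\ell_z^\pm$ for the half-orbits of $z$.

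Stable and unstable manifolds of hyperbolic points are analytic \cite{CS}. Hence each $p\in\Sing(\LL)$ has analytic coordinates $(x,y)\in\R^{s}\times\R^{3-s}$ in which these manifolds are $\{y=0\}$ and $\{x=0\}$, and in which
\begin{equation}\label{eq:box}
\xi(|x|^2)\le-2\kappa|x|^2,\qquad \xi(|y|^2)\ge2\kappa|y|^2
\end{equation}
near $p$, for some $\kappa>0$. For small $r>0$ we consider the pairwise disjoint \emph{boxes}
\[
B_p=M\cap\{|x|\le r,\ |y|\le r\},\qquad W^s_p=B_p\cap\{y=0\},\qquad W^u_p=B_p\cap\{x=0\}.
\]
Let $N_3$ be the set of sinks and sources. The other singular points are called \emph{saddles}. A \emph{saddle of a component} of $D$ is a two-dimensional saddle of the restriction of $\LL$ to that component.

If $h=0$ is a local equation of a smooth invariant surface through $p$, then $\xi(h)=ah$ with $a$ analytic. We call $a(p)$ the \emph{normal eigenvalue} of the surface. The surface contains $W^s_p$ if $a(p)>0$, and $W^u_p$ if $a(p)<0$. Thus, if $p$ is a saddle with $W^u_p\not\subset D$, all the components of $D$ at $p$ contain $W^s_p$. There are then two possibilities.
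\begin{itemize}
\item $\dim W^u_p=1$, and we write $p\in N_1^u$. Near $p$ we have $D=\{y=0\}$, and we may assume $M=\{y\ge0\}$.
\item $\dim W^u_p=2$, and we write $p\in S_{tr}^u$. Then $W^u_p$ is a half or a quarter of a disc, and $p$ is a saddle of each component through it. The compact arc $\Gamma_p=W^u_p\cap\{|y|=r\}$ meets $D$ exactly at its two ends, which are off the skeleton.
\end{itemize}
Reversing time defines $N_1^s$, $S_{tr}^s$ and $\Gamma_p\subset W^s_p$ for $p\in S^s_{tr}$. The points of $S_{tr}=S_{tr}^u\cup S_{tr}^s$ are the \emph{transversal saddles}.

\subsection{The associated graph}

By the Poincar\'e-Bendixson Theorem \cite{PM} and acyclicity, each half-orbit in $D$ converges to a singular point. Moreover, we can order $\Sing(\LL)$ so that every non-singular leaf of $D$ goes from a point to a later one.

The graph $\Omega$ has the singular points as vertices. Its edges are the non-singular leaves in the skeleton and the separatrices of the saddles of the components. Its support $|\Omega|$ is a finite graph in the sphere $D$, so $D\setminus|\Omega|$ has finitely many connected components, the \emph{faces}. A leaf in a face goes from a source to a sink of the restriction of $\LL$ to its component. So its limit points are locally constant, hence constant on the face. The frontier of a face is an invariant subset of $|\Omega|$, hence a union of edges and vertices. Therefore vertices, edges and faces form an analytic stratification $\SC_D$ of $D$ into elementary dynamical pieces.

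We call an edge \emph{free} if it is off the skeleton and starts at a saddle of its component. The Morse-Smale condition says that \emph{a free edge does not end at a saddle of its component}.

\subsection{Weights and resonances}\label{sec:weights}

A \emph{weight} on an edge contained in two components $D_1,D_2$ is a number $\rho>0$ attached to the pair $(D_1,D_2)$, with $1/\rho$ attached to $(D_2,D_1)$.

Let $q$ be a saddle whose one-dimensional invariant manifold $W^1_q$ lies in the skeleton, say in $D_1\cap D_2$. Let $h_1,h_2,h_3$ be local equations of $D_1$, $D_2$ and the two-dimensional invariant manifold. Their normal eigenvalues $\mu_1,\mu_2,\mu_3$ satisfy $\mu_1\mu_2>0>\mu_1\mu_3$. On an edge along $W^1_q$, the weight $\mu_1/\mu_2$ for $(D_1,D_2)$ is called \emph{structural} at $q$. If $q$ is a corner, then $\{h_3=0\}$ is the third component $D_3$. In that case a weight $\rho$ for $(D_1,D_2)$ and a weight $\theta$ for $(D_1,D_3)$, on the respective edges at $q$, \emph{correspond at $q$} if
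\begin{equation}\label{eq:transition}
\mu_1=\rho\mu_2+\theta\mu_3 .
\end{equation}
The same applies with $D_1$ and $D_2$ exchanged. This is the transition rule of \cite[\S2.4]{AS2}, written with normal eigenvalues.

A \emph{weighted chain} is an oriented path $\sigma_0,\dots,\sigma_n$ ($n\ge0$) of edges in the skeleton, with a weight on each, such that:
\begin{itemize}
\item $\sigma_0$ leaves a saddle $p$ along $W^1_p$, and its weight is structural at $p$;
\item consecutive weights correspond at the common vertex.
\end{itemize}
The chain is \emph{s-resonant} if, moreover, $\sigma_n$ reaches a saddle $q$ along $W^1_q$ and its weight is structural at $q$. Non s-resonance means that there is no such chain.

\begin{remark}\label{rk:reading}
In \cite{AS2} these paths are called multiple saddle connections. Taken to the letter, the definition of that term in \cite[\S2.4]{AS2} would also require the two ends of each $\sigma_i$ to be saddles of \emph{one and the same} component. This cannot be the intended hypothesis: if only such paths are tested for resonance, Theorem~\ref{th:main} is false, as we show in Section~\ref{sec:example}.
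\end{remark}

\subsection{Limits of leaves}

We say that sets $E_k$ \emph{accumulate only on} a compact set $K$ if every neighborhood of $K$ contains $E_k$ for large $k$.

\begin{lemma}\label{lm:passage}
Let $q$ be a saddle and let $z_k\in B_q\setminus W^s_q$ converge to $z\in W^s_q\setminus\{q\}$. The orbit of $z_k$ leaves $B_q$ at a time $t_k\to\infty$, through a point $z_k'$. Along a subsequence, $z'_k\to z'\in W^u_q\setminus\{q\}$, and the segments $\phi_{[0,t_k]}(z_k)$ accumulate only on $\ell_z^+\cup\{q\}\cup\ell_{z'}^-$. If $\xi(h)=ah$ on $B_q$ with $a$ continuous, and $h(z_k)\ne0$, then
\begin{equation}\label{eq:log}
\log|h(z'_k)|=\log|h(z_k)|+a(q)\,t_k+o(t_k).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:box} the orbit leaves through $\{|y|=r\}$, and $t_k\to\infty$ because the orbit of $z$ never reaches this set. For $0\le t\le t_k$ we have $|x(t)|\le re^{-\kappa t}$ and $|y(t)|\le re^{-\kappa(t_k-t)}$. So $\phi_t(z_k)$ is close to $q$ whenever $t$ and $t_k-t$ are both large. This gives the statement on accumulation. It also shows that the mean value of $a=\xi(\log|h|)$ on the segment tends to $a(q)$.
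\end{proof}

Let $z_k\in M\setminus D$ converge to a point of an edge in $D_1\cap D_2$, and let $h_i$ be a local equation of $D_i$. The sequence \emph{has weight} $\rho$ if $\log|h_1(z_k)|/\log|h_2(z_k)|\to\rho$. This does not depend on the equations, and so it is unchanged by applying a fixed map $\phi_t$.

\begin{definition}
A sequence in $M\setminus D$ converging to a point of an edge $\sigma$ is \emph{guided} if either $\sigma$ is free, or $\sigma$ is the last edge of a weighted chain and the sequence has the weight that this chain puts on $\sigma$.
\end{definition}

Such an edge cannot end in $N_1^s$, where no edge ends. Nor can it end in $S_{tr}^s$, since the edges ending there are off the skeleton and end at a saddle of their component. So $q=\omega(\sigma)$ is a sink, or a saddle with $W^s_q\subset D$.

\begin{lemma}\label{lm:step}
In Lemma~\ref{lm:passage}, suppose that $z_k\notin D$ and that one of the following holds:
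\begin{enumerate}[(a)]
\item $(z_k)$ is guided and $q\notin N_1^u$;
\item $q\in S_{tr}^s$ and $z\notin D$.
\end{enumerate}
Then the convergent subsequence $(z'_k)$ is guided.
\end{lemma}

\begin{proof}
When $W^1_q$ lies in the skeleton, we use the notation of Subsection~\ref{sec:weights} and put $u_i=-\log|h_i(z_k)|$, $u_i'=-\log|h_i(z'_k)|$. Write $\approx$ for equality up to $o(t_k)$. Then $u_i'\approx u_i-\mu_it_k$ by \eqref{eq:log}. Also $u_i\approx0$ if $h_i(z)\ne0$, and $u_i'\approx0$ if $h_i(z')\ne0$.

\emph{Case $\dim W^s_q=2$.} The curve $W^u_q$ lies in $D$, and $q$ is a saddle of any component containing it. If this curve is not in the skeleton, then $z'$ is on a free edge and we are done. So assume that it lies in $D_1\cap D_2$.

If $h_1(z)h_2(z)\ne0$, then $u_i'\approx-\mu_it_k$ for $i=1,2$. So $(z_k')$ has the structural weight, and it is guided by a chain with a single edge.

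Otherwise, say $h_1(z)=0\ne h_2(z)$. Then we are in situation (a). The edge through $z$ ends at a saddle of $D_1$, so it is not free. Hence it lies in the skeleton, $q$ is a corner, and $u_1/u_3$ tends to the last weight $\theta$ of a weighted chain. Since $u'_3\approx0$, we have $u_3\approx\mu_3t_k$, whence
\[
u_1'\approx(\theta\mu_3-\mu_1)t_k,\qquad u_2'\approx-\mu_2t_k .
\]
So $(z'_k)$ has the weight $\rho>0$ given by \eqref{eq:transition}, which prolongs the chain.

\emph{Case $\dim W^s_q=1$.} We are in situation (a). The edge through $z$ ends at a saddle of any component containing it, so it is not free. Hence it lies in $D_1\cap D_2$, and $u_1/u_2$ tends to the last weight $\rho$ of a weighted chain. Number the components so that $h_2(z')\ne0$. Then $u_2\approx\mu_2t_k$, whence
\[
u_1'\approx(\rho\mu_2-\mu_1)t_k,\qquad u_3'\approx-\mu_3t_k .
\]
By non s-resonance, $\rho\mu_2-\mu_1\neq0$. As $u_1'$ is bounded below, this number is positive, and so $z'\in D_1$. If $q$ is not a corner, $z'$ is on a free edge. If $q$ is a corner, $(z_k')$ has the weight $\theta$ given by \eqref{eq:transition}, which prolongs the chain.
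\end{proof}

For $q\in N_1^u$ consider the transversal disc $T_q=\{|x|\le r,\ y=r\}\subset B_q\setminus D$. For a point $z$ outside these discs, let $\g(z)$ be its positive orbit, stopped when it first meets one of them. We say that $z$ \emph{lands} if $\g(z)$ converges to a sink or ends in the interior of a disc $T_q$. In that case nearby points land at the same sink or disc, and $\g(z_k)$ accumulates only on $\overline{\g(z)}$ when $z_k\to z$. Put
\[
\Lambda=|\Omega|\cup\bigcup_{q\in N_1^u}W^u_q .
\]

\begin{proposition}\label{pro:landing}
If $(z_k)$ is guided, then $z_k$ lands for large $k$, and the sets $\g(z_k)$ accumulate only on $\Lambda$.
\end{proposition}

\begin{proof}
Subsequences of guided sequences are guided, so it suffices to prove the assertion along some subsequence. Let $q$ be the end of the edge containing $\lim z_k$, and flow for a fixed time into $B_q$. If $q$ is a sink, we are done. If $q\in N_1^u$, then by Lemma~\ref{lm:passage} the orbits follow $W^u_q$ and reach $T_q$ near its center. In any other case, Lemmas~\ref{lm:passage} and~\ref{lm:step} carry the sequence, along segments that accumulate only on $|\Omega|$, to a guided sequence on an edge leaving $q$. That edge ends at a later vertex, so the process stops after finitely many steps.
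\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix an open neighborhood $V$ of $D$, and take the boxes inside $V$. We construct an open set $U$ with $D\subset U\subset V$, and a stratification of $U$.

\subsection{Gates}

For $p\in S_{tr}^u$, let $I_p$ be a compact subarc of $\Gamma_p\setminus D$. Take $\eta\in(0,r)$ so small that the transversal rectangles
\[
T_p=\{(x,y):|x|\le\eta,\ (0,y)\in I_p\}
\]
lie in $M\setminus D$. The two segments of $\partial T_p$ through the ends of $I_p$ are the \emph{sides} of $T_p$, and $T_p\cap\{|x|=\eta\}$ is its \emph{top}. For $q\in N_1^u$, the top of $T_q$ is its whole boundary circle. The sets $T_p$ with $p\in S_{tr}^u\cup N_1^u$ are the \emph{exit gates}. Reversing time defines the \emph{entry gates} $T_p$, for $p\in S_{tr}^s\cup N_1^s$. Let $T$ be the union of all the gates.

The \emph{positive seeds} are the following analytic arcs $c:(0,1]\to M\setminus D$, all transversal to $\xi$.
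\begin{itemize}
\item Two \emph{fixed} seeds at each $p\in S_{tr}^u$. They parametrize the components of $\Gamma_p\setminus(D\cup\inte I_p)$, with $c(1)\in\partial I_p$.
\item Four \emph{mobile} seeds at each $p\in S_{tr}^s$. They are the half-sides $c(s)=(a,\pm s\eta)$ of the entry gate $T_p$, where $(a,0)\in\partial I_p$.
\end{itemize}
Reversing time defines the \emph{negative seeds}.

\begin{lemma}\label{lm:gates}
The arcs $I_p$ and the number $\eta$ can be chosen so that the following statement and its time-reversed version hold. Every point $z$ of a positive seed lands, and $\g(z)$ is contained in $V$ and meets $T$ at most at its extremities.

Moreover, as $s\to0$, the sets $\g(c(s))$ accumulate only on $\Lambda$ if $c$ is a fixed seed, and only on $\Lambda\cup\ell^+_{(a,0)}$ if $c$ is a mobile seed.
\end{lemma}

\begin{proof}
For $p\in S^u_{tr}$, a sequence in $\Gamma_p\setminus D$ tending to an end of $\Gamma_p$ is guided, because that end lies on a free edge. The last assertion therefore follows from Proposition~\ref{pro:landing}, preceded by Lemmas~\ref{lm:passage} and~\ref{lm:step}(b) in the mobile case.

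Let $V'$ be $V$ minus the gates of the points of $N_1^s$. It is a neighborhood of $\Lambda$. By Proposition~\ref{pro:landing} we can take $I_p$ so large that every point $z$ of a fixed positive seed lands, with $\g(z)\subset V'$. Do the same in reversed time. It remains to avoid the gates of the transversal saddles, and we show that any small $\eta$ will do.

\emph{Fixed seeds.} For $z$ in a fixed positive seed, $\g(z)\setminus\{z\}$ meets no arc $I_{p'}$. Indeed, if $p'\in S_{tr}^s$, the points of $I_{p'}$ converge to $p'$ and do not land. If $p'\in S_{tr}^u$, their past lies in $W^u_{p'}\cap\{|y|<r\}$, which contains no point of a seed. Take $\eps>0$ such that $\phi_t(z)$ is outside all the boxes for $0<t\le\eps$ and all such $z$. The parts $t\ge\eps$ of the sets $\g(z)$, together with $\Lambda$, form a compact set, by the last assertion and the continuity of landing. This set misses the arcs $I_{p'}$, so it misses the gates $T_{p'}$ for small $\eta$.

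\emph{Mobile seeds.} Fix an admissible value $\eta_0$ of $\eta$, and let $V''$ be $V'$ minus the corresponding gates of the transversal saddles. It is again a neighborhood of $\Lambda$. The orbit of $(a,y)$, $y\ne0$, crosses $B_p$ with $|x|$ decreasing, so it does not meet $T_p$ again inside $B_p$. By Lemma~\ref{lm:step}(b) and Proposition~\ref{pro:landing}, if $|y|$ is small enough, its exit point $z'$ lands with $\g(z')\subset V''$. So any small $\eta\le\eta_0$ works.
\end{proof}

We fix such gates and put $X=M\setminus T$. For a positive seed $c$, let $\ell_c(s)$ be the $X$-leaf containing $\phi_t(c(s))$ for small $t>0$. It ends at a sink or in the interior of the gate of a point of $N_1^u$. This sink or gate is locally constant in $s$, hence independent of $s$. For negative seeds we use small $t<0$.

\subsection{The neighborhood}

Let $O$ be the open set obtained by removing from $V$ the entry gates and the tops of the exit gates. Call a point \emph{confined} if its positive orbit either stays in $O$ until it crosses the interior of an exit gate, or stays in $O$ forever and converges to a singular point.

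\begin{lemma}\label{lm:confined}
The interior $G^+$ of the set of confined points contains every point of $D$ other than the sources.
\end{lemma}

\begin{proof}
By continuity of the flow, a point belongs to $G^+$ if at some positive time its orbit reaches $G^+$, or the interior of an exit gate, without having left $O$. Since $D\subset O$, it suffices to treat sinks and saddles. Sinks clearly belong to $G^+$.

Let $p$ be a saddle, and assume by descending induction that all later saddles belong to $G^+$. We claim that the compact set $E=W^u_p\cap\{|y|=r/2\}$ lies in $G^+$. A point of $E\cap D$ converges in $D$ to a sink or to a later saddle. A point of $E\setminus D$ reaches either the interior of $T_p$ or a fixed seed, and in the second case it goes on to land without leaving $O$, by Lemma~\ref{lm:gates}. This proves the claim. By \eqref{eq:box}, an orbit starting close to $p$ either converges to $p$ or arrives close to $E$, staying in $B_p\cap\{|x|<r,\ |y|<r\}\subset O$. Hence $p\in G^+$.
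\end{proof}

Let $G^-$ be the time-reversed version of $G^+$. For $q\in N_3$, the box $B_q$ is the part in $M$ of a ball of radius $r$. Let $B_q^\circ$ and $\Sigma_q$ be the parts in $M$ of the open ball and of its boundary sphere. The compact set $D\setminus\bigcup_{q\in N_3}B_q^\circ$ has an open subanalytic neighborhood $P'$ with compact closure in $G^+\cap G^-\cap X$, for instance a finite union of small coordinate balls. Put
\[
P=P'\setminus\bigcup_{q\in N_3}B_q,\qquad Y=\Sat_X(P),
\]
where $\Sat_X(P)$ is the union of the $X$-leaves that meet $P$. The set $P$ contains the saddles and meets every non-singular leaf of $D$. Hence $Y$ is open, $D\setminus N_3\subset Y\subset V$, and $Y\cap N_3=\emptyset$. Since the points of $P$ are confined in both directions of time, we have:
\begin{quote}
$(*)$\quad In positive time, an $X$-leaf of $Y$ either converges to a singular point or stops at a point of an exit gate, not on its top. In negative time the same holds with entry gates.
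\end{quote}

If $c$ is a mobile seed at $p$, then $\ell_c(s)$ passes close to $p\in P$ for small $s$. So there is $s_0\in(0,1)$ such that $\ell_c(s)\subset Y$ for all mobile seeds $c$ and all $s\le s_0$. Remove from $Y$ the leaves $\ell_c(s)$ with $c$ mobile and $s_0\le s\le1$. What is removed is closed in $Y$ and disjoint from $D$. Let $U'$ be the connected component of the remaining open set that contains the connected set $D\setminus N_3$. Finally, put
\[
U=U'\cup\bigcup_{q\in N_3}B_q^\circ .
\]
Then $U$ is open and $D\subset U\subset V\cap X$. As $U'$ is a union of $X$-leaves, the $U$-leaves in $U'$ are exactly these $X$-leaves.

For $q\in N_3$ put $K_q=\Sigma_q\setminus U'$, a compact set disjoint from $D$. The \emph{cone} over $E\subset K_q$ is $\widehat E=\{\phi_t(z):z\in E,\ t>0\}$ if $q$ is a sink; for a source take $t<0$. Then
\[
U\setminus U'=N_3\cup\bigcup_{q\in N_3}\widehat{K_q}.
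\]
Since $K_q\cap U=\emptyset$, the cone over a point is a parabolic $U$-leaf. The closure of $\widehat E$ in $U$ consists of $q$ and the cone over $\overline E$.

We recall the facts on subanalytic sets that we need \cite{BM,Hir}. Relatively compact subanalytic sets are stable under finite unions, differences, products and projections. They have finitely many connected components, each of them subanalytic. A compact subanalytic set has a finite analytic stratification in which finitely many prescribed points are strata.

\begin{lemma}\label{lm:subanalytic}
Each set $K_q$ is subanalytic.
\end{lemma}

\begin{proof}
Suppose that $q$ is a sink. The points of $\overline P$ are confined and $P$ contains the saddles. So at some positive time the orbit of any point of $\overline P$ lies in $P$, lies in the open ball of a sink, or crosses the interior of an exit gate. These are open conditions, so by compactness the time can be taken smaller than a constant $\tau$.

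Let $z\in Y\cap\Sigma_q$. Its positive orbit stays in $B_q$, so its $X$-leaf meets $P$ in negative time. Let $t_0=\inf\{t>0:\phi_{-t}(z)\in P\}$. Then $\phi_{-t_0}(z)\in\overline P$, and none of the three events occurs for this point during $(0,t_0]$. Hence $t_0<\tau$, and
\[
Y\cap\Sigma_q=\bigl\{z\in\Sigma_q:\ \exists t\in[0,\tau],\ \ \phi_{-t}(z)\in P\ \text{ and }\ \phi_{[-t,0]}(z)\cap T=\emptyset\bigr\}.
\]
This set is subanalytic, because the flow is analytic and the time is bounded. The removed leaves cut $\Sigma_q$ along finitely many analytic images of $[s_0,1]$. The set $U'\cap\Sigma_q$ is open and closed in the complement of these arcs in $Y\cap\Sigma_q$. So it is a union of connected components of a relatively compact subanalytic set, and the lemma follows.
\end{proof}

\subsection{Fixed and mobile separating surfaces}

Put $s_c=1$ for a fixed seed and $s_c=s_0$ for a mobile one. The \emph{separating surfaces} are:
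\begin{itemize}
\item for each seed $c$, the set $H_c=\bigcup_{0<s<s_c}\ell_c(s)$;
\item for each $p\in S_{tr}^u$, the \emph{central} surface, formed by the $X$-leaves in $W^u_p$ that end on $\inte I_p$, and likewise for $p\in S_{tr}^s$.
\end{itemize}
There are seven for each transversal saddle. The \emph{special leaves} are the $X$-leaves in $W^u_p$ that end on $\partial I_p$ (for $p\in S_{tr}^u$) or at the center of $T_p$ (for $p\in N_1^u$), and their time-reversed versions.

\begin{proposition}\label{pro:surfaces}
The separating surfaces and special leaves are pairwise disjoint analytic submanifolds of $U'\setminus D$. Each is an elementary dynamical piece in $U$ with a saddle in its closure. The frontier in $U$ of a separating surface is contained in the union of $|\Omega|$, the special leaves and at most one cone over a point.
\end{proposition}

\begin{proof}
A leaf $\ell_c(s)$ of a positive seed ends at a sink or on the gate of a point of $N_1^u$. For a negative seed, it ends at a transversal saddle or on the gate of one. So the two kinds never coincide. Leaves of positive seeds are distinguished from one another by the way they begin, and leaves of negative seeds by the way they end. Central surfaces and special leaves are disjoint, and each lies in a box, whereas no leaf $\ell_c(s)$ does. This proves that all these sets are disjoint, and that they avoid the removed leaves.

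Each of them is connected, lies in $Y$, and has in its closure the saddle at which it was defined. So it lies in $U'$. Its leaves all have the same limit sets, as noted after Lemma~\ref{lm:gates}. The remaining assertions are clear for central surfaces and special leaves.

Let $c$ be a positive seed at $p$. Then $H_c$ is the image of an open subset $\Delta$ of $(0,s_c)\times\R$ under the injective analytic immersion $(s,t)\mapsto\phi_t(c(s))$. Suppose that $(s_k,t_k)\in\Delta$ and $\phi_{t_k}(c(s_k))\to z\in U$. We may assume that $s_k\to s\in[0,s_c]$ and $t_k\to t\in[-\infty,\infty]$.
\begin{itemize}
\item If $0<s<s_c$, then $(s,t)\in\Delta$ or $z$ is singular, since $z\notin T$.
\item If $s=0$, then $z$ lies on $|\Omega|$ or on a special leaf. This follows from Lemma~\ref{lm:gates} when $t_k\ge0$. When $t_k<0$ the seed is fixed, and $z\in W^u_p\cap D\subset|\Omega|$.
\item If $s=s_c$, then $z$ is singular, lies on a special leaf, or lies on $\ell_c(s_c)$. The last leaf is not in $U'$: it has been removed if $c$ is mobile, and it begins on an exit gate, contrary to $(*)$, if $c$ is fixed. So its intersection with $U$ is empty or is the cone over a point.
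\end{itemize}
Thus $z\in H_c$ only if $(s,t)\in\Delta$. Hence the immersion is an embedding, and the frontier is as stated.
\end{proof}

\subsection{The strata. End of the proof of Theorem~\ref{th:main}}

By Lemma~\ref{lm:subanalytic} we can stratify each $K_q$ so that the finitely many points in which the leaves $\ell_c(s_c)$ meet $\Sigma_q$ are strata. We partition $U$ into the following sets:
\begin{enumerate}[(S1)]
\item the vertices, edges and faces of $\Omega$;
\item the special leaves and the separating surfaces;
\item the cones over the strata of the sets $K_q$;
\item the connected components of the rest of $U'$.
\end{enumerate}
Let $Z^1$ be the union of the pieces of dimension at most one in (S1)--(S3), and $Z^2$ the union of those of dimension at most two.

\emph{The pieces (S1)--(S3).} They are finitely many analytic submanifolds and elementary dynamical pieces. Each piece in $Z^1$ is a single $U$-leaf, and its frontier consists of singular points. The frontier of a two-dimensional piece is a union of $U$-leaves contained in $Z^1$, by Proposition~\ref{pro:surfaces} and the description of faces and cones. So it is a union of pieces. The frontier of a three-dimensional cone consists of its vertex and of cones of smaller dimension. In particular $Z^1$ and $Z^2$ are closed in $U$. The pieces (S4) are open unions of $U$-leaves, and they are connected components of $U\setminus Z^2$.

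\emph{The pieces (S4) are elementary.} Take $z\in U'\setminus Z^2$ and apply $(*)$ to its leaf. If this leaf converged to a saddle, it would lie in $D$, in a central surface or in the surface of a negative fixed seed, or it would be special. If it stopped on a side of an exit gate, it would be special, lie in the surface of a negative mobile seed, or have been removed. All of this is excluded. So the leaf converges to a sink or stops in the interior of an exit gate. Both conditions are open. Hence the $\omega$-limit set is locally constant on $U'\setminus Z^2$, and it is a sink or empty. The argument for $\alpha$ is the same.

\emph{Their frontiers.} The frontier of a piece $A$ in (S4) is a union of $U$-leaves contained in $Z^2$. So it contains every piece of dimension at most one that it meets. Let $S$ be a two-dimensional piece. Every point of $S$ has a neighborhood in which $Z^2$ coincides with $S$, and in which the complement of $S$ has one or two connected components, each adherent to all the points of $S$ in that neighborhood. Therefore $\overline A\cap S$ is open and closed in $S$, so it is empty or equal to $S$. Also, at most two pieces $A$ contain $S$ in their closure.

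\emph{Their number.} The set $U'\setminus Z^1$ is connected. Indeed, $U'\setminus D$ is a connected three-manifold, and removing the special leaves, which are closed one-dimensional submanifolds of it, leaves a connected dense subset of $U'\setminus Z^1$. A piece $A$ in (S4) whose closure met no face and no separating surface would be open and closed in $U'\setminus Z^1$. This is impossible, as $U'\setminus Z^1$ contains the faces. Hence
\begin{equation}\label{eq:count}
\#\{\text{pieces (S4)}\}\le 2\bigl(\#\{\text{faces}\}+7\,\#S_{tr}\bigr).
\end{equation}

We have obtained an analytic stratification of $U$ into elementary dynamical pieces. It induces $\SC_D$ on $D$, which gives (i). The closure of each stratum contains a singular point: this is clear for (S1)--(S3), and a stratum (S4) has a face or a separating surface in its closure. This gives (ii).

Finally, let $V$ run through a decreasing fundamental system of neighborhoods of $D$, and call $U_n$ the resulting sets. The strata (S3) are parabolic. By \eqref{eq:count}, the number of all the other strata is bounded independently of $n$. For each stratum $A$, the triple $(\alpha(A),\omega(A),\overline A\cap D)$ belongs to a finite set independent of $n$, because $\overline A\cap D$ is a union of strata of $\SC_D$. So along a subsequence of $(U_n)$, the number of elliptic or hyperbolic strata having each given triple is constant. This subsequence is still a fundamental system, and it satisfies (iii). \qed

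\section{An example on the non-resonance condition}\label{sec:example}

We now justify Remark~\ref{rk:reading}. Call a weighted chain \emph{narrow} if the two ends of each of its edges are saddles of a common component containing the edge. The following example has no narrow s-resonant chain and satisfies the other hypotheses of Theorem~\ref{th:main}, but not its conclusion.

\subsection{The foliated manifold}

On the cube $M=[0,1]^3$ consider the system
\begin{gather*}
\dot x=x(1-x)(x+z-\tfrac12),\qquad \dot z=z(1-z)(\tfrac14-x),\qquad \dot y=y(1-y)\,g(x,z),\\
g=(1-z)(1-4x)-(1-x)(2x+2z-1)+xz .
\end{gather*}
We regard $y$ as vertical. The planar system in $(x,z)$ has a hyperbolic source $o=(\frac14,\frac14)$, with $g(o)=\frac1{16}$, and five other singular points:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
 & a=(\frac12,0)& b=(0,0)& c=(0,1)& d=(1,1)& e=(1,0)\\ \hline
\text{eigenvalues }(x,z)& \frac14,\,-\frac14& -\frac12,\,\frac14& \frac12,\,-\frac14& -\frac32,\,\frac34& -\frac12,\,-\frac34\\
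g&-1&2&-1&1&-3
\end{array}
\]
The function $-\log\bigl(x(1-x)^3z(1-z)^3\bigr)$ is proper on the open square, and its derivative along the flow is $4(x-\frac14)^2$. So every orbit in the open square comes from $o$. The boundary orbits are $a\to b\to c\to d\to e$ and $a\to e$.

Over each planar singular point $p$ lie two hyperbolic points $p_0\in\{y=0\}$ and $p_1\in\{y=1\}$, with vertical eigenvalues $g(p)$ and $-g(p)$. The planar system has no cycle or polycycle, and $y$ is monotone over its singular points, so the foliated manifold is acyclic. Every non-singular leaf of $D$ off the skeleton starts at a source of its component, so the Morse-Smale condition holds.

On each lateral component, only one end of a vertical edge of the cube is a saddle. So narrow chains are horizontal, and the only candidates for a narrow resonance are $a_0b_0$, $b_1c_1$, $c_0d_0$ and $a_0b_0c_0d_0$. For the pair (horizontal component, lateral component), the structural weights at the two ends of the first three are $4$ and $8$; $4$ and $2$; $4$ and $\frac43$. The fourth carries no weighted chain, since $4<8$ makes $\theta$ negative in \eqref{eq:transition} at $b_0$. Thus no narrow chain is s-resonant. On the other hand, \eqref{eq:transition} shows that $a_0b_0b_1c_1$ is s-resonant.

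\subsection{Failure of the conclusion}

Put $w=\log\frac{y}{1-y}$. Then
\begin{equation}\label{eq:w}
\frac{d}{dt}\bigl(w+2\log x-4\log z\bigr)=xz .
\end{equation}
Let $m(v,\eps)$ be the point with $x=\frac12$, $w=v$, $z=1-\eps$. Fix a small compact arc $S$ in the open square, transversal to the stable separatrix of $a$. For small $\eps>0$, the projection of the negative orbit of $m(v,\eps)$ passes by $c$, $b$, $a$ and reaches $S$. The integral of $xz$ along this segment is bounded independently of $\eps$, because near each of the three saddles one of the two factors varies exponentially. By \eqref{eq:w}, the orbit arrives over $S$ with $|w-v|\le C$, where $C$ is independent of $v$ and $\eps$.

Suppose that stratifications $\SC_n$ satisfying (i) exist. The strata of $\SC_D$ of dimension at most one contain finitely many leaves. So for some $v_0$, every point $m(v,0)$ with $v\le v_0$ lies in a two-dimensional stratum of $\SC_D$. Such a point is not adherent to any other stratum of $\SC_n$ of dimension at most two. By connectedness, there is a single open stratum $A^n$ that contains $m(v,\eps)$ for each $v\le v_0$ and all sufficiently small $\eps>0$.

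Choose $n$ so that $U_n$ misses the compact set $\{(x,z)\in S,\ |w-v_0|\le C\}$, which is disjoint from $D$. Then the negative orbit of $m(v_0,\eps)$ leaves $U_n$, so $\alpha(A^n)=\emptyset$.

Now take $v$ very negative and $\eps$ small. The projection of the negative orbit of $m(v,\eps)$ stays close to the boundary of the square until a bounded time before it reaches $S$. From then on, $w-v$ is bounded above independently of $v$ and $\eps$, and $w\to-\infty$, because the projection tends to $o$ and $g(o)>0$. So the orbit stays in $U_n$ and converges to $o_0$. This gives $\alpha(A^n)=\{o_0\}$, a contradiction.

\end{document}
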